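\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate{leftmargin=*}
\usepackage[margin=2cm]{geometry}

\let\eps\varepsilon
\let\subset\subseteq
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\tow}{\mathsf{tow}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{claim}{Claim}

\title{The tower height of degular partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
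A pair of vertex sets in a graph is \emph{$\eps$-degular} if, on each side, all but an $\eps$-fraction of the vertices have the average density to the other side, up to an error of $\eps$. Substituting this property for $\eps$-regularity in Szemer\'edi's Regularity Lemma gives the notion of an \emph{$\eps$-degular partition}. Garbe and Hladk\'y proved that such a partition may need $\mathrm{tower}(\Omega(\eps^{-1/3}))$ clusters.

We determine the order of the tower height. It is $\Theta(\eps^{-4})$ if, as in their definition, every cluster has to be degular with all but an $\eps$-fraction of the clusters. It is $\Theta(\eps^{-3})$ if only the total number of non-degular pairs is restricted. The lower bounds carry over to $\eps$-regular partitions, for which the best previous lower bound on the height was $\Omega(\eps^{-2})$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Regular partitions}
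For a vertex $x$ and nonempty vertex sets $X,Y$ of a graph, write $d(x,Y)=\deg(x,Y)/|Y|$, and let $d(X,Y)$ be the average of $d(x,Y)$ over $x\in X$. A pair $(X,Y)$ of disjoint sets is \emph{$\eps$-regular} if $|d(X',Y')-d(X,Y)|\le\eps$ whenever $X'\subset X$, $Y'\subset Y$, $|X'|>\eps|X|$ and $|Y'|>\eps|Y|$.

Consider an \emph{equipartition} of the vertex set, that is, a partition into \emph{clusters} $V_1,\ldots,V_\ell$ whose sizes differ by at most one. The number $\ell$ is its \emph{complexity}. Say that an ordered pair $(V_i,V_j)$ \emph{fails} if $i=j$ or if it is not $\eps$-regular. There are two common ways to ask that few pairs fail.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:deg} \emph{Degree form:} for every $i$, the pair $(V_i,V_j)$ fails for at most $\eps\ell$ indices $j$.
\item\label{F:agg} \emph{Aggregate form:} at most $\eps\ell^2$ ordered pairs fail.
\end{enumerate}
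Either condition forces $\ell\ge1/\eps$, so we only consider graphs with at least $1/\eps$ vertices. Let $R(\eps)$ be the least number such that each of these graphs has an equipartition of complexity at most $R(\eps)$ satisfying~\ref{F:deg}. Define $R^*(\eps)$ in the same way with~\ref{F:agg}. Then $R^*(\eps)\le R(\eps)$, and Szemer\'edi's Regularity Lemma~\cite{Sze} says that these numbers are finite. Its proof gives $R^*(\eps)\le\tow(O(\eps^{-5}))$, where $\tow(x)=1$ for $0\le x<1$ and $\tow(x)=2^{\tow(x-1)}$ for $x\ge1$. All asymptotic statements in $\eps$ refer to $\eps\to0$.

Gowers~\cite{Gow} showed that a tower is necessary, with height $\Omega(\eps^{-1/16})$, and Moshkovitz and Shapira~\cite{MS} found a short proof of a bound of this type. Conlon and Fox~\cite{CF} proved that if the regularity parameters are fixed small constants and an $\eta$-fraction of the pairs may be irregular, then the height is $\Theta(\eta^{-1})$. Fox and Lov\'asz~\cite{FL} obtained the exact order $\Theta(\eps^{-2})$ for a version of the lemma in which the discrepancies of all pairs are added up. Their theorem implies $R^*(\eps)\ge\tow(\Omega(\eps^{-2}))$, which to our knowledge is the best lower bound so far for both $R^*$ and $R$.

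\subsection{Degular partitions}
Garbe and Hladk\'y~\cite{GH} asked what happens if one keeps only the information that a regular pair gives about degrees. They call a pair $(X,Y)$ of disjoint nonempty sets \emph{$\eps$-degular} if
\[
\big|\{x\in X:|d(x,Y)-d(X,Y)|>\eps\}\big|\le\eps|X|
\]
and the same holds with $X$ and $Y$ interchanged. From now on, a pair of clusters \emph{fails} if its two clusters coincide or if it is not $\eps$-degular. With this meaning, conditions~\ref{F:deg} and~\ref{F:agg} define \emph{$\eps$-degular partitions} in the degree form and in the aggregate form. We write $D(\eps)$ and $D^*(\eps)$ for the corresponding analogues of $R(\eps)$ and $R^*(\eps)$. The function studied in~\cite{GH} is $D(\eps)$.

Every $\eps$-regular pair is $2\eps$-degular~\cite[Fact~1]{GH}, and therefore
\begin{equation}\label{eq:DR}
D(2\eps)\le R(\eps)\qquad\text{and}\qquad D^*(2\eps)\le R^*(\eps)\;.
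\end{equation}
Degularity is much weaker than regularity. For example, a random equipartition of a large graph with all degrees equal is degular, whatever the structure of the graph. Nevertheless, the main theorem of~\cite{GH} states that $D(\eps)\ge\tow(\Omega(\eps^{-1/3}))$. The upper bound given there is the one inherited from the Regularity Lemma through~\eqref{eq:DR}.

\subsection{Main results: The order of the tower height}
We improve both bounds so that they match, in each of the two forms.

\begin{theorem}\label{thm:deg}
We have $D(\eps)=\tow(\Theta(\eps^{-4}))$.
\end{theorem}

\begin{theorem}\label{thm:agg}
We have $D^*(\eps)=\tow(\Theta(\eps^{-3}))$.
\end{theorem}

\subsubsection*{About the proofs}
Like its predecessors, our lower bound follows the plan of Gowers~\cite{Gow}. The graph encodes a sequence of vertex labellings with exponentially growing numbers of labels, and clusters that respect one labelling are forced to respect the next. We use three further ideas from earlier work. As in~\cite{GH}, each step is one-sided, so that it is visible in degrees. As in~\cite{FL}, the steps change the edge weights by $\pm\Theta(\eps)$, so that $\Theta(\eps^{-2})$ of them fit into $[0,1]$. As in~\cite{CF}, each step involves only a small part of the graph. In our case there are $k$ classes of vertices, and each step uses one pair of classes. This gives $\Theta(k^2\eps^{-2})$ steps. We can take $k$ of order $\eps^{-1}$ in the degree form and of order $\eps^{-1/2}$ in the aggregate form.

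The difficulty is that the degree differences created by one step might be cancelled by the other steps, for a suitably chosen partition. We exclude this by building the steps from codes which look random to every smooth low-degree test, once a few codewords are discarded (Lemma~\ref{lem:code}). This allows us to argue as if the partition had been chosen before the graph. No error accumulates from one step to the next.

For the upper bound, the usual energy increment argument would give height $O(\eps^{-4})$ in the aggregate form. A factor $\eps^{-2}$ comes from the tolerance on degrees, a factor $\eps^{-1}$ from the failing pairs, and a factor $\eps^{-1}$ from the exceptional vertices inside a pair. We remove the last factor by using clusters that are mixtures of cells of a very fine partition. The cells are the leaves of a random binary tree. At each generation the number of cells that can behave exceptionally doubles, while the variance of the new contribution to a degree halves. To show that these two effects cancel without a logarithmic loss, we use an inequality in the spirit of Lyons's capacity bound for percolation on trees~\cite{Lyo}, and a repeated truncation modelled on Maz'ya's truncation method~\cite{Maz}.

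\subsubsection*{Structure of the paper}
Section~\ref{ssec:reg} records what the theorems give for regular partitions. The lower bounds are proved in Section~\ref{sec:lower} and the upper bounds in Section~\ref{sec:upper}. These two sections are independent, and each has its own notation. Both use the bounded differences inequality~\cite{McD}: if $f$ is a function of $N$ independent random variables, and changing one variable changes $f$ by at most $c$, then for $\lambda>0$,
\begin{equation}\label{eq:McD}
\PP(f-\EE f\ge\lambda)\le\exp\big(-2\lambda^2/(Nc^2)\big)\;,
\end{equation}
and likewise for $-f$.

\subsection{Consequences for the Regularity Lemma}\label{ssec:reg}
Combining~\eqref{eq:DR} with Theorems~\ref{thm:deg} and~\ref{thm:agg} gives the following.

\begin{corollary}\label{cor:reg}
We have $R(\eps)\ge\tow(\Omega(\eps^{-4}))$ and $R^*(\eps)\ge\tow(\Omega(\eps^{-3}))$.
\end{corollary}

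Thus the height $\Theta(\eps^{-2})$ found in~\cite{FL} for the summed discrepancy is not the height for partitions in which all but an $\eps$-fraction of the pairs are $\eps$-regular. We do not determine the latter. For $R^*(\eps)$, the height now lies between $\Omega(\eps^{-3})$ and $O(\eps^{-5})$. By Theorem~\ref{thm:agg}, any better lower bound has to use more than degrees.

\section{Proof of the lower bounds}\label{sec:lower}
Most of this section concerns \emph{weighted graphs}, that is, symmetric functions $G:V^2\to[0,1]$ that vanish on the diagonal. For these, $d(x,Y)$ is the average of $G(x,y)$ over $y\in Y$, and degularity is defined as before. Section~\ref{ssec:codes} provides the codes, and Section~\ref{ssec:constr} builds a weighted graph from them. Section~\ref{ssec:sep} shows that the effect of a single step cannot be cancelled. In Section~\ref{ssec:mainlower} we carry out the induction and pass to an unweighted graph.

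\subsection{Codes that look random to all tests}\label{ssec:codes}
For a positive integer $m$, put $m^+=2^{\lceil m^{1/4}\rceil}$.

\begin{definition}[tests]
An \emph{$m$-test} is a function $H:\{\pm1\}^m\times\{\pm1\}^m\to[0,1]$ which is a polynomial of degree at most $m^{1/8}$ in its $2m$ variables, and which changes by at most $m^{-7/8}$ when one variable changes sign. We write $\EE H$ for its average value.
\end{definition}

\begin{lemma}\label{lem:code}
Let $m$ be sufficiently large and let $M=m^+$. There are $u_1,\ldots,u_M\in\{\pm1\}^m$ with the following property. For every $m$-test $H$ there is a set $E_H\subset[M]$ with $|E_H|\le\sqrt M$ such that
\[
|H(u_a,u_b)-\EE H|\le3m^{-1/8}\qquad\text{for all distinct $a,b\in[M]\setminus E_H$.}
\]
\end{lemma}
\begin{proof}
Put $\theta=m^{-1/8}$. The tests lie in the unit ball, for the supremum norm, of a space of dimension at most $N=(2m+1)^{m^{1/8}}$. Let $\mathcal N$ be a maximal set of tests with pairwise distances greater than $\theta$. Comparing volumes gives $|\mathcal N|\le(3/\theta)^N$.

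Choose $u_1,\ldots,u_M$ independently and uniformly. Call an ordered pair $(a,b)$ with $a\ne b$ \emph{atypical for $H$} if $|H(u_a,u_b)-\EE H|>\theta$. By~\eqref{eq:McD}, this has probability at most $2e^{-\sqrt m}$, and these events are independent for disjoint pairs. Let $p=\lfloor\sqrt M/2\rfloor$. The probability that some $H\in\mathcal N$ has $p$ disjoint atypical pairs is at most
\[
(3/\theta)^N\big(2M^2e^{-\sqrt m}\big)^p\le(3/\theta)^Ne^{-p}<1\;,
\]
because $\log N=O(m^{1/8}\log m)$ whereas $\log p=\Theta(m^{1/4})$. Fix an outcome in which this does not happen.

For $H\in\mathcal N$, let $E_H$ be the union of a maximal family of disjoint atypical pairs. Then $|E_H|\le\sqrt M$, and no pair outside $E_H$ is atypical. Any other test is within distance $\theta$ of a member of $\mathcal N$, and we use the set of that member.
\end{proof}

\subsection{Construction}\label{ssec:constr}
Throughout Section~\ref{sec:lower}, $\eps$ is sufficiently small, $\kappa=10^{-3}$, and $k$ is an odd integer with $\eps^{-1/3}\le k\le\kappa/\eps$. Set
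\[
\alpha=100\eps\;,\qquad L=\Big\lfloor\frac1{640\alpha^2}\Big\rfloor\;,\qquad s=L\binom k2\;,\qquad m_0=\lfloor e^{k/8}\rfloor\;,\qquad m_t=m_{t-1}^+\quad(t\in[s])\;.
\]
Note that $m_0$ exceeds any fixed power of $1/\eps$. Also $m_t^{1/8}\ge2^{m_{t-1}^{1/8}}$, so $m_s\ge\tow(s)$.

For each $t\in[s]$, let $u^t_1,\ldots,u^t_{m_t}\in\{\pm1\}^{m_{t-1}}$ be given by Lemma~\ref{lem:code}. Further, fix $w_1,\ldots,w_{m_0}\in\{0,1\}^k$, any two of which differ in at least $k/4$ places. These can be chosen greedily, since by~\eqref{eq:McD} a Hamming ball of radius $k/4$ has at most $e^{-k/8}2^k$ points.

As $k$ is odd, the complete graph on $[k]$ has an Euler tour. Let $c(0),c(1),\ldots,c(s)$ be the walk that goes $L$ times around this tour. It traverses each edge exactly $L$ times, always in the same direction. For $t\in[s]$, let $I_t$ be the set of the $L$ times $\tau\in[s]$ with $(c(\tau-1),c(\tau))=(c(t-1),c(t))$. Finally, let $\varphi(z)=\min\{1,\max\{0,\frac12+z\}\}$.

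\begin{construction}\label{con:G}
Let $n$ be a multiple of $8k\cdot m_s!\cdot\prod_{t=0}^sm_t$. The vertex set $V$ consists of a class $A$ of size $3n/4$ and classes $C_1,\ldots,C_{2k}$ of size $n/(8k)$. Each vertex $x\in C_1\cup\dots\cup C_k$ has a label $(x_0,\ldots,x_s)\in[m_0]\times\dots\times[m_s]$, and within each of these $k$ classes all labels occur equally often. The weighted graph $G$ has the following weights, and weight $0$ on all other pairs.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} For $y\in A$ and $x\ne y$, we put $G(x,y)=1$ if $x\in A$, and $G(x,y)=i/(8k)$ if $x\in C_i$.
\item\label{W2} For $x\in C_{c(0)}$ and $y\in C_{k+j}$, where $j\in[k]$, we put $G(x,y)=w_{x_0}(j)$.
\item\label{W3} For $t\in[s]$, $x\in C_{c(t)}$ and $y\in C_{c(t-1)}$, we put
\[
G(x,y)=\varphi\Big(\alpha\sum_{\tau\in I_t}u^\tau_{x_\tau}(y_{\tau-1})\Big)\;.
\]
\end{enumerate}
\end{construction}

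The weights in~\ref{W1} will force clusters to respect the classes, those in~\ref{W2} will start the induction, and those in~\ref{W3} will continue it.

\subsection{One step cannot be cancelled by the others}\label{ssec:sep}
Call a nonempty subset of $C_{c(t)}$ \emph{$t$-pure} if at least three quarters of its vertices $x$ have the same value of $x_t$.

\begin{lemma}\label{lem:sep}
Let $t\in[s]$. Let $\cQ$ be a nonempty family of disjoint $(t-1)$-pure subsets of $C_{c(t-1)}$ such that $|Q||\cQ|\ge|C_{c(t-1)}|/2$ for each $Q\in\cQ$. Then there is a set $E\subset C_{c(t)}$ with $|E|\le|C_{c(t)}|/1000$ such that for all $x,x'\in C_{c(t)}\setminus E$ with $x_t\ne x'_t$, at least a quarter of the sets $Q\in\cQ$ satisfy
\[
|d(x,Q)-d(x',Q)|>4\eps\;.
\]
\end{lemma}
\begin{proof}
Write $I=I_t$. Put $q=\lceil12/\alpha^2\rceil$ and $\psi(z)=(1-z^2)^q$. On $[-1,1]$ we have $0\le\psi\le1$ and $|\psi'|\le2q$. For sequences $v=(v^\tau)_{\tau\in I}$ and $v'=(v'^\tau)_{\tau\in I}$ with $v^\tau,v'^\tau\in\{\pm1\}^{m_{\tau-1}}$, define
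\[
\delta(v,Q)=\frac1{|Q|}\sum_{y\in Q}\varphi\Big(\alpha\sum_{\tau\in I}v^\tau(y_{\tau-1})\Big)\;,\qquad
\Psi(v,v')=\frac1{|\cQ|}\sum_{Q\in\cQ}\psi\big(\delta(v,Q)-\delta(v',Q)\big)\;.
\]
If $x\in C_{c(t)}$ and $v^\tau=u^\tau_{x_\tau}$ for all $\tau\in I$, then $\delta(v,Q)=d(x,Q)$.

Fix $\tau\in I$, and regard $\Psi$ as a function of $(v^\tau,v'^\tau)$ alone. Each summand of $\delta(v,Q)$ depends on just one entry of $v^\tau$, and so it is an affine function of that entry. Hence $\Psi$ is a polynomial of degree at most $2q$. Changing the sign of $v^\tau(b)$ or of $v'^\tau(b)$ changes $\Psi$ by at most
\[
\frac{2q\cdot2\alpha}{|\cQ|}\sum_{Q\in\cQ}\frac{|\{y\in Q:y_{\tau-1}=b\}|}{|Q|}\le\frac{8q\alpha}{m_{\tau-1}}\le\frac q{m_{\tau-1}}\;.
\]
Since $2q\le m_0^{1/8}$, this function is an $m_{\tau-1}$-test, and it remains one if we substitute $v^\tau$ for $v'^\tau$. Observe also that an average of tests is a test.

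We now replace the codewords by random vectors, one step at a time. Given $x,x'\in C_{c(t)}$, let $J=\{\tau\in I:x_\tau=x'_\tau\}$. For $0\le\sigma\le s$, let $\Psi_\sigma$ be the expectation of $\Psi(v,v')$ under the following distribution.
\begin{itemize}
\item For $\tau\le\sigma$, we take $(v^\tau,v'^\tau)=(u^\tau_{x_\tau},u^\tau_{x'_\tau})$.
\item For $\tau>\sigma$, the vector $v^\tau$ is uniformly random. If $\tau\in J$, then $v'^\tau=v^\tau$, and otherwise $v'^\tau$ is uniformly random. All random choices are independent.
\end{itemize}
Thus $\Psi_s$ is the average of $\psi(d(x,Q)-d(x',Q))$ over $Q\in\cQ$, while $\Psi_0$ does not involve the codes.

\begin{claim}\label{cl:hybrid}
There is a set $E\subset C_{c(t)}$ with $|E|\le|C_{c(t)}|/1000$ such that $|\Psi_s-\Psi_0|\le0.01$ whenever $x,x'\notin E$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:hybrid}]
If $\sigma\notin I$, then $\Psi_\sigma=\Psi_{\sigma-1}$. For $\sigma\in I$, let $H(z,z')$ be defined like $\Psi_\sigma$, except that $(v^\sigma,v'^\sigma)$ is set to $(z,z')$ if $\sigma\notin J$, and to $(z,z)$ if $\sigma\in J$. Then $H$ is an $m_{\sigma-1}$-test, and $\Psi_{\sigma-1}=\EE H$. Moreover, $\Psi_\sigma=H(u^\sigma_{x_\sigma},u^\sigma_b)$, where $b=x'_\sigma$ if $\sigma\notin J$, and $b$ is arbitrary if $\sigma\in J$. In either case, Lemma~\ref{lem:code} gives $|\Psi_\sigma-\Psi_{\sigma-1}|\le3m_0^{-1/8}$ provided that $x_\sigma,x'_\sigma\notin E_H$.

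The test $H$ depends on $x$ and $x'$ only through $J$ and the values $x_\tau,x'_\tau$ with $\tau<\sigma$. Since $m_{\tau+1}\ge m_\tau^2$ and $L\le m_0^{1/8}$, the number of tests that arise for a given $\sigma$ is at most
\[
2^L\prod_{\tau<\sigma}m_\tau^2\le2^Lm_{\sigma-1}^4\le m_\sigma^{1/4}\;.
\]
So the union $E_\sigma$ of their sets $E_H$ has size at most $m_\sigma^{3/4}$. Let $E$ consist of the vertices $x\in C_{c(t)}$ with $x_\sigma\in E_\sigma$ for some $\sigma\in I$. Then $|E|/|C_{c(t)}|\le Lm_0^{-1/4}\le1/1000$. For $x,x'\notin E$ we have $|\Psi_s-\Psi_0|\le3Lm_0^{-1/8}\le0.01$.
\end{proof}

\begin{claim}\label{cl:random}
If $x_t\ne x'_t$, then $\Psi_0\le0.58$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:random}]
Fix $Q\in\cQ$, and let $b$ be the value that $y_{t-1}$ takes on at least three quarters of $Q$. For $y\in Q$, put $S(y)=\alpha\sum_{\tau\in I\setminus\{t\}}v^\tau(y_{\tau-1})$. Then $\EE S(y)^2\le L\alpha^2\le1/640$, so $\PP(|S(y)|>1/4)\le1/40$. By Markov's inequality, with probability at least $0.9$, at most a quarter of the vertices $y\in Q$ have $|S(y)|>1/4$.

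Reveal all random entries except $v^t(b)$, and suppose that this event holds. Then at least half of the vertices $y\in Q$ have $y_{t-1}=b$ and $|S(y)|\le1/4$. Changing $v^t(b)$ from $-1$ to $1$ raises the summand of each such $y$ in $\delta(v,Q)$ by $2\alpha$, and it lowers no summand. Hence it raises $\delta(v,Q)$ by at least $\alpha$. It does not affect $\delta(v',Q)$, as $t\notin J$. So one of the two values of $v^t(b)$ gives $|\delta(v,Q)-\delta(v',Q)|\ge\alpha/2$.

This inequality therefore holds with probability at least $0.45$. For $\alpha/2\le|z|\le1$ we have $\psi(z)\le e^{-q\alpha^2/4}<0.05$. Averaging over $Q$, we get $\Psi_0\le0.55+0.45\cdot0.05\le0.58$.
\end{proof}

Let $x,x'\notin E$ satisfy $x_t\ne x'_t$. The two claims give $\Psi_s\le0.59$. For $|z|\le4\eps$ we have $\psi(z)\ge1-16q\eps^2\ge0.97$. If three quarters of the sets $Q$ satisfied $|d(x,Q)-d(x',Q)|\le4\eps$, we would get $\Psi_s>0.7$, a contradiction.
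\end{proof}

\subsection{Main proof}\label{ssec:mainlower}
Given an equipartition $\cZ$ and a cluster $P\in\cZ$, let $f(P)$ be the proportion of clusters $Q\in\cZ$ for which $(P,Q)$ fails. The next statement covers both forms of degularity.

\begin{proposition}\label{prop:weighted}
Let $G$ be given by Construction~\ref{con:G}, and let $\cZ$ be an equipartition of $G$ of complexity $\ell$. Suppose that the average of $f$ is at most $\eps$, and that at most $\kappa\ell/k$ clusters $P$ have $f(P)>\kappa/k$. Then $\ell\ge m_s$.
\end{proposition}
\begin{proof}
Suppose that $\ell<m_s$. Then $\ell$ divides $n$, so all clusters have size $n/\ell$.

Let $P\in\cZ$, let $P'\subset P$ satisfy $|P'|\ge(1-\eps)|P|$, and let $\cQ\subset\cZ$ be nonempty. Choose $x,x'\in P'$ and $Q\in\cQ$ independently and uniformly. The definition of degularity gives
\begin{equation}\label{eq:basic}
\PP\big(|d(x,Q)-d(x',Q)|>2\eps\big)\le\frac{f(P)\ell}{|\cQ|}+3\eps\;.
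\end{equation}

Call a cluster $P$ \emph{good} if $f(P)\le\kappa/k$. For $i\in[2k]$, let $\cZ_i$ be the family of good clusters $P$ with $|P\setminus C_i|\le\eps|P|$. For $P\in\cZ_i$, write $P^\circ=P\cap C_i$.

\begin{claim}\label{cl:classes}
We have $|\cZ_i|\ge\ell/(9k)$ for every $i\in[2k]$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:classes}]
We have $d(x,V)\ge3/4-1/n$ for $x\in A$, and $d(x,V)\le7/16$ for $x\notin A$. These bounds differ by more than $1/4$. Consider a cluster $P$ with $f(P)\le4\eps$, and put $p=|P\cap A|/|P|$. Since $d(x,V)$ is the average of $d(x,Q)$ over $Q\in\cZ$, inequality~\eqref{eq:basic} with $P'=P$ and $\cQ=\cZ$ yields
\[
\tfrac14\cdot2p(1-p)\le\EE|d(x,V)-d(x',V)|\le9\eps\;.
\]
Hence $p\le36\eps$ or $p\ge1-36\eps$. At least $3\ell/4$ clusters have $f(P)\le4\eps$. As $|V\setminus A|=n/4$, at most $\ell/3$ clusters have $p\le36\eps$. So at least $\ell/3$ clusters have $p\ge1-36\eps$.

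Each good cluster $P$ thus forms an $\eps$-degular pair with some cluster $Q$ of this last kind. For $x\in P$, the density $d(x,Q)$ is within $36\eps$ of the weight that~\ref{W1} assigns to the class of $x$. The weights of different classes differ by at least $1/(8k)>74\eps$. So the vertices $x\in P$ with $|d(x,Q)-d(P,Q)|\le\eps$ all lie in one class, and there are at least $(1-\eps)|P|$ of them.

It follows that the clusters in $\cZ_i$ cover $C_i$, except for at most $\kappa n/k$ vertices in clusters that are not good and at most $\eps n\le\kappa n/k$ further vertices. The claim follows, since $1/8-2\kappa\ge1/9$.
\end{proof}

\begin{claim}\label{cl:pure}
For each $0\le t\le s$, the set $P^\circ$ is $t$-pure for at least $90\%$ of the clusters $P\in\cZ_{c(t)}$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:pure}]
We use induction on $t$. Note that if $P^\circ$ is not $t$-pure, then two independent uniform vertices $x,x'\in P^\circ$ satisfy $x_t\ne x'_t$ with probability at least $1/4$.

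Let $t=0$, and suppose that $P\in\cZ_{c(0)}$ and $P^\circ$ is not $0$-pure. If $x,x'\in P^\circ$ and $x_0\ne x'_0$, then $w_{x_0}(j)\ne w_{x'_0}(j)$ for at least $k/4$ indices $j$. For these $j$ and all $Q\in\cZ_{k+j}$, we have $|d(x,Q)-d(x',Q)|\ge1-2\eps$ by~\ref{W2}. By Claim~\ref{cl:classes}, there are at least $\ell/36$ such clusters $Q$. Now~\eqref{eq:basic} with $P'=P^\circ$ and $\cQ=\cZ$ gives $1/144\le\kappa/k+3\eps$, which is false.

Let $t\ge1$, and let $\cQ$ be the family of those $Q\in\cZ_{c(t-1)}$ for which $Q^\circ$ is $(t-1)$-pure. By induction and Claim~\ref{cl:classes}, we have $|\cQ|\ge\ell/(10k)$. In particular, $|Q^\circ||\cQ|\ge n/(16k)$ for all $Q\in\cQ$. So Lemma~\ref{lem:sep} applies to $\{Q^\circ:Q\in\cQ\}$ and gives a set $E$ with $|E|\le n/(8000k)$. The number of clusters $P\in\cZ_{c(t)}$ with $|P^\circ\cap E|>|P^\circ|/20$ is at most
\[
\frac{20|E|}{(1-\eps)n/\ell}\le\frac\ell{90k}\le\frac{|\cZ_{c(t)}|}{10}\;.
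\]

Let $P$ be any other cluster in $\cZ_{c(t)}$, and suppose that $P^\circ$ is not $t$-pure. With probability at least $\frac14-\frac2{20}=\frac3{20}$, random vertices $x,x'\in P^\circ$ lie outside $E$ and satisfy $x_t\ne x'_t$. In that case, a quarter of the clusters $Q\in\cQ$ have $|d(x,Q^\circ)-d(x',Q^\circ)|>4\eps$. Passing from $Q^\circ$ to $Q$ changes each density by at most $\eps$, so these clusters have $|d(x,Q)-d(x',Q)|>2\eps$. Now~\eqref{eq:basic} gives $3/80\le10\kappa+3\eps$, which is false.
\end{proof}

By Claims~\ref{cl:classes} and~\ref{cl:pure}, there is a cluster $P\in\cZ_{c(s)}$ for which $P^\circ$ is $s$-pure. Each value of $x_s$ is taken by $n/(8km_s)$ vertices of $C_{c(s)}$. Hence $\frac34(1-\eps)n/\ell\le n/(8km_s)$, which contradicts $\ell<m_s$.
\end{proof}

It remains to choose $k$ and to remove the weights. The latter is done by the usual random rounding~\cite{Gow}.

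\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:deg} and~\ref{thm:agg}]
For the degree form, let $k$ be the largest odd integer not exceeding $\kappa/\eps$. In an $\eps$-degular partition, every cluster then has $f(P)\le\eps\le\kappa/k$. For the aggregate form, let $k$ be the largest odd integer not exceeding $\kappa/\sqrt\eps$. The average of $f$ is at most $\eps$, so at most $\eps k\ell/\kappa\le\kappa\ell/k$ clusters have $f(P)>\kappa/k$. In both cases, Proposition~\ref{prop:weighted} shows that every $\eps$-degular partition of $G$ in the given form has complexity at least $m_s\ge\tow(s)$. Here $s=\Theta(\eps^{-4})$ in the first case and $s=\Theta(\eps^{-3})$ in the second.

Take $n$ large in terms of $m_s$ and $\eps$. Form a graph $G'$ by including each edge $xy$ independently with probability $G(x,y)$. By~\eqref{eq:McD} and a union bound over at most $3^n$ pairs, we can fix $G'$ so that
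\[
|X||Y|\,|d_G(X,Y)-d_{G'}(X,Y)|\le n^{3/2}\qquad\text{for all disjoint nonempty $X,Y\subset V$.}
\]
Let $P,Q$ be disjoint sets of size at least $n/m_s$. Then $|d_G(P,Q)-d_{G'}(P,Q)|\le\eps/4$. The set of $x\in P$ with $d_G(x,Q)-d_{G'}(x,Q)>\eps/4$ has size at most $4n^{3/2}/(\eps|Q|)\le\eps|P|/4$. The same holds for the opposite sign, and with $P$ and $Q$ interchanged. So if $(P,Q)$ is $\frac\eps2$-degular in $G'$, then it is $\eps$-degular in $G$. Therefore $G'$ has no $\frac\eps2$-degular partition of complexity less than $m_s$ in the given form.
\end{proof}

\section{Proof of the upper bounds}\label{sec:upper}
We first construct a fractional partition, whose clusters are probability measures on the vertex set. For such a measure $\mu$, let $d(x,\mu)$ be the measure of the neighbourhood of $x$.

\begin{proposition}\label{prop:frac}
Let $\alpha>0$ be sufficiently small, and let $h\ge\alpha^{-2}$ be an integer. For every graph with vertex set $V$ there are a set $\cT$ of size at most $\tow(O(h))$, a probability distribution $\pi$ on $\cT$, and probability measures $(\mu_T)_{T\in\cT}$ on $V$ with the following properties.
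\begin{enumerate}[label=(\roman*)]
\item\label{frac1} The measure $\sum_T\pi(T)\mu_T$ is uniform on $V$.
\item\label{frac2} Let $T,T'$ be chosen independently according to $\pi$. With probability at least $1-1001/(h\alpha^2)$, there is a number $c\in[0,1]$ such that
\[
\mu_T\big(\{x:|d(x,\mu_{T'})-c|>16\alpha\}\big)\le\alpha\;.
\]
\end{enumerate}
\end{proposition}

The measures are constructed in Section~\ref{ssec:trees}. Sections~\ref{ssec:cap} and~\ref{ssec:trunc} contain the two estimates that we need. In Section~\ref{ssec:mainupper} we prove Proposition~\ref{prop:frac} and turn the measures into clusters.

\subsection{Random trees of cells}\label{ssec:trees}
Put $s=2h$ and $\theta=\alpha/s$. Let $\cP_0=\{V\}$. For $0\le a<s$, obtain $\cP_{a+1}$ by splitting each cell of $\cP_a$ according to the vector $(\lfloor d(x,Y)/\theta\rfloor)_{Y\in\cP_a}$. Thus
\begin{equation}\label{eq:const}
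\text{for each $Y\in\cP_a$, the function $d(\cdot,Y)$ varies by at most $\theta$ on each cell of $\cP_{a+1}$.}
\end{equation}
We have $|\cP_{a+1}|\le(4/\theta)^{|\cP_a|}$ and $4/\theta\le8h^{3/2}$, so $|\cP_s|\le\tow(O(h))$.

Members of $\cP_a$ are \emph{cells of level $a$}, and cells of different levels are regarded as distinct. The \emph{parent} $Y^-$ of a cell $Y$ of level $a\ge1$ is the cell of level $a-1$ containing it. A \emph{random cell} of level $a$ is the cell containing a uniform vertex of $V$. A \emph{random child} of $Y\in\cP_a$ is the cell of level $a+1$ containing a uniform vertex of $Y$.

A \emph{tree of level $r$} is a family $T=(Y_v)$ of cells, indexed by the binary strings $v$ of length $|v|\le s-r$, such that $Y_\emptyset\in\cP_r$ and $Y_{v0}^-=Y_{v1}^-=Y_v$ whenever $|v|<s-r$. Its \emph{root} is $Y_\emptyset$, and its \emph{leaves} are the cells $Y_v$ with $|v|=s-r$, counted with multiplicity. We write $T_v$ for the subtree rooted at $v$, which is a tree of level $r+|v|$. In a \emph{random tree of level $r$}, the root is a random cell, and at each node the two children are independent random children. Note that each $T_v$ is then a random tree of level $r+|v|$.

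Let $\mu_T$ be the average of the uniform measures on the leaves of $T$. For a random tree, $\EE\mu_T$ is uniform on $V$. There are at most $|\cP_s|^{2^s}\le\tow(O(h))$ trees of each level. We will take $\pi$ to be the distribution of a random tree of a suitable level.

For $Y\in\cP_a$ with $a\ge1$, put $\eta_a(x,Y)=d(x,Y)-d(x,Y^-)$. If $a<s$, let $\xi_a(x,Y)$ be the average of $\eta_a(\cdot,Y)$ over the cell of $\cP_{a+1}$ that contains $x$. By~\eqref{eq:const},
\begin{equation}\label{eq:xieta}
|\xi_a(x,Y)-\eta_a(x,Y)|\le2\theta\;.
\end{equation}
For fixed $x$, both $\eta_a(x,Y)$ and $\xi_a(x,Y)$ have mean zero when $Y$ is a random child of a given cell. Let $\gamma_a=\EE\,\xi_a(x,Y)^2$, where $x$ is a uniform vertex and $Y$ is an independent random cell of level $a$. For fixed $x$, the $\eta_a$ are the increments of a martingale with values in $[0,1]$. Together with Jensen's inequality, this gives
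\begin{equation}\label{eq:energy}
\sum_{a=1}^{s-1}\gamma_a\le1\;.
\end{equation}

\subsection{The probability of hitting a leaf}\label{ssec:cap}
A \emph{process} is a sequence $F=(F_0,\ldots,F_s)$ of real functions on $V$ such that $F_a$ is constant on the cells of $\cP_a$. It \emph{starts at $r$} if $F_a=0$ for all $a\le r$. Operations on processes are applied pointwise. With $x$ uniform in $V$, define
\[
\cE_r(F)=\sum_{a=r+1}^s2^{a-r}\,\EE_x\big(F_a(x)-F_{a-1}(x)\big)^2\;.
\]
The next lemma is a variant of Lyons's bound on a survival probability by an effective conductance~\cite{Lyo}. We give a direct proof.

\begin{lemma}\label{lem:cap}
If a process $F$ starts at $r$, and $T$ is a random tree of level $r$, then
\[
\PP\big(|F_s|\ge1\text{ on some leaf of }T\big)\le4\,\cE_r(F)\;.
\]
\end{lemma}
\begin{proof}
For $X\in\cP_a$ with $a\ge r$, let $p(X)$ be the probability of the same event for a random tree with root $X$. Let $\cE(X)$ be defined like $\cE_a(F)$, but with $x$ uniform in $X$. Put $g(X)=\max\{0,1-|F_a(X)|\}$. We show by downward induction on $a$ that
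\begin{equation}\label{eq:ind}
(z-g(X))^2+\cE(X)\ge z^2p(X)/4\qquad\text{for all real $z$.}
\end{equation}
For $a=s$, this holds because $p(X)=0$ or $g(X)=0$.

For $a<s$, let $X'$ be a random child of $X$, and put $\bar p=\EE p(X')$. Then $p(X)=\bar p(2-\bar p)$. Applying~\eqref{eq:ind} to $X'$ with $z=g(X)$, we get
\[
\cE(X)=2\,\EE\big[(F_{a+1}(X')-F_a(X))^2+\cE(X')\big]\ge2\,\EE\big[(g(X)-g(X'))^2+\cE(X')\big]\ge g(X)^2\bar p/2\;.
\]
The minimum of $(z-g)^2+g^2\bar p/2$ over real $g$ is $z^2\bar p/(2+\bar p)$, which is at least $z^2\bar p(2-\bar p)/4$. This proves~\eqref{eq:ind}.

For $X\in\cP_r$ we have $g(X)=1$. Taking $z=1$ gives $p(X)\le4\cE(X)$, and we average over the root.
\end{proof}

\subsection{Summing over the level of the root}\label{ssec:trunc}
To a tree $T=(Y_v)$ of level $r\ge1$ we associate the process $Z^T$ given by
\[
Z^T_a(x)=\sum_{b=r}^{a-1}2^{-(b-r)}\sum_{|v|=b-r}\xi_b(x,Y_v)\;.
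\]
It starts at $r$. Its final value approximates the fluctuation of $d(x,\mu_T)$. Let $p_r$ be the probability that $|Z^{T'}_s|>13\alpha$ on some leaf of $T$, where $T$ and $T'$ are independent random trees of level $r$.

\begin{lemma}\label{lem:sum}
We have $\sum_{r=1}^{s-1}p_r\le1000/\alpha^2$.
\end{lemma}
\begin{proof}
The idea is to build $Z^T$ from the leaves upwards and to split off a bounded piece at each node. The energies of these pieces will be summable over the levels.

Suppose that a process $F^T$ is given for each tree $T$ of level $r\ge1$. Let $\Pi F^T$ be the conditional expectation of $F^T$ given the parent of the root of $T$. We call $F$ \emph{centred} if $\Pi F=0$. Since $\Pi$ is a conditional expectation,
\begin{equation}\label{eq:centre}
\EE\,\cE_r(F^T-\Pi F^T)\le\EE\,\cE_r(F^T)\;.
\end{equation}

Let $\chi(z)=\max\{-\alpha,\min\{\alpha,z\}\}$. We define processes $U^T,B^T,W^T$ by downward recursion on the level $r$ of $T$. For $r=s$ they are zero. For $1\le r<s$, let
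\[
U^T_a=\mathbf 1_{a>r}\,\xi_r(\cdot,Y_\emptyset)+\tfrac12\big(W^{T_0}_a+W^{T_1}_a\big)\;,\qquad
B^T=\chi(U^T)-\Pi\chi(U^T)\;,\qquad W^T=U^T-B^T\;.
\]
By induction, all three are centred and start at $r$. Also $|B^T|\le2\alpha$. We have $Z^T_a=\mathbf 1_{a>r}\,\xi_r(\cdot,Y_\emptyset)+\frac12(Z^{T_0}_a+Z^{T_1}_a)$, so another induction gives
\begin{equation}\label{eq:decomp}
Z^T=U^T+\sum_{j=1}^{s-r-1}B^{T,j}\;,\qquad\text{where }B^{T,j}=2^{-j}\sum_{|v|=j}B^{T_v}\;.
\end{equation}
For a random tree $T$ of level $r$, put $\beta_r=\EE\,\cE_r(\chi(U^T))$ and $\omega_r=\EE\,\cE_r(W^T)$. By~\eqref{eq:centre}, we have $\EE\,\cE_r(B^T)\le\beta_r$.

\begin{claim}\label{cl:tele}
We have $\sum_{r=1}^{s-1}\beta_r\le2$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:tele}]
The increment of $U^T$ at time $r+1$ is $\xi_r(\cdot,Y_\emptyset)$. Each later increment is the average of the increments of $W^{T_0}$ and $W^{T_1}$. Given $Y_\emptyset$, these are independent with mean zero, so averaging halves the second moment. On the other hand, the weights in $\cE_r$ are twice those in $\cE_{r+1}$. Hence
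\[
\EE\,\cE_r(U^T)=2\gamma_r+\omega_{r+1}\;.
\]
The functions $\chi(z)$ and $z-\chi(z)$ are both nondecreasing. So each increment of $U^T$ splits into an increment of $\chi(U^T)$ and an increment of $U^T-\chi(U^T)$ whose product is nonnegative. Therefore
\[
\cE_r(U^T)\ge\cE_r(\chi(U^T))+\cE_r(U^T-\chi(U^T))\;.
\]
Since $U$ is centred, $W^T=(U^T-\chi(U^T))-\Pi(U^T-\chi(U^T))$. Now~\eqref{eq:centre} gives $\beta_r+\omega_r\le2\gamma_r+\omega_{r+1}$. Sum over $r$, and use $\omega_s=0$ and~\eqref{eq:energy}.
\end{proof}

\begin{claim}\label{cl:fourth}
Let $T$ be a random tree of level $r$, and let $1\le j<s-r$. Put $\lambda_j=2^{-j/8}\alpha$ and $F^{T,j}=(B^{T,j}/\lambda_j)^2$. Then
\[
\EE\,\cE_r(F^{T,j})\le48\cdot2^{-j/2}\beta_{r+j}/\alpha^2\;.
\]
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:fourth}]
Write $N=2^j$. Fix a vertex $x$ and a time $a$. For $|v|=j$, put
\[
y_v=B^{T_v}_a(x)-B^{T_v}_{a-1}(x)\qquad\text{and}\qquad z_v=B^{T_v}_a(x)+B^{T_v}_{a-1}(x)\;.
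\]
Then $F^{T,j}_a(x)-F^{T,j}_{a-1}(x)=(\sum_vy_v)(\sum_vz_v)/(N\lambda_j)^2$. Condition on the cells of $T$ at depth less than $j$. The pairs $(y_v,z_v)$ are then independent with mean zero, and $|z_v|\le4\alpha$. Thus, conditionally,
\begin{align*}
\EE\Big[\Big(\sum_vy_v\Big)^2\Big(\sum_vz_v\Big)^2\Big]
&=\sum_v\EE[y_v^2z_v^2]+\sum_{v\ne w}\EE[y_v^2]\,\EE[z_w^2]+2\sum_{v\ne w}\EE[y_vz_v]\,\EE[y_wz_w]\\
&\le48\alpha^2N\sum_v\EE[y_v^2]\;,
\end{align*}
where the last of the three sums is bounded by the Cauchy--Schwarz inequality. Remove the conditioning, average over $x$, multiply by $2^{a-r}=N2^{a-r-j}$, and sum over $a$. Each $B^{T_v}$ starts at $r+j$ and satisfies $\EE\,\cE_{r+j}(B^{T_v})\le\beta_{r+j}$. We obtain
\[
\EE\,\cE_r(F^{T,j})\le N\cdot\frac{48\alpha^2N\cdot N\beta_{r+j}}{(N\lambda_j)^4}=\frac{48\cdot2^{-j/2}\beta_{r+j}}{\alpha^2}\;.\qedhere
\]
\end{proof}

Let $T,T'$ be independent random trees of level $r$. Note that $\alpha+\sum_{j\ge1}\lambda_j<13\alpha$. So by~\eqref{eq:decomp}, wherever $|Z^{T'}_s|>13\alpha$, we have $|\chi(U^{T'}_s)|/\alpha=1$ or $F^{T',j}_s\ge1$ for some $j$. Condition on $T'$, and apply Lemma~\ref{lem:cap} to $\chi(U^{T'})/\alpha$ and to each $F^{T',j}$. Averaging over $T'$ and using Claim~\ref{cl:fourth}, we get
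\[
p_r\le\frac4{\alpha^2}\Big(\beta_r+48\sum_{j=1}^{s-r-1}2^{-j/2}\beta_{r+j}\Big)\;.
\]
Since $\sum_{j\ge1}2^{-j/2}<2.5$, Claim~\ref{cl:tele} gives $\sum_rp_r\le4\cdot121\cdot2/\alpha^2\le1000/\alpha^2$.
\end{proof}

\subsection{Main proof}\label{ssec:mainupper}
\begin{proof}[Proof of Proposition~\ref{prop:frac}]
By Lemma~\ref{lem:sum}, there is a level $r\in[h]$ with $p_r\le1000/(h\alpha^2)$. Let $\cT$ be the set of trees of level $r$, and let $\pi$ be the distribution of a random tree. We have already checked~\ref{frac1} and the bound on $|\cT|$.

Let $T=(X_v)$ and $T'=(Y_v)$ be independent random trees of level $r$. Put $c=d(X_\emptyset,Y_\emptyset^-)$. Telescoping along the branches of $T'$ gives
\[
d(x,\mu_{T'})=d(x,Y_\emptyset^-)+\sum_{b=r}^s2^{-(b-r)}\sum_{|v|=b-r}\eta_b(x,Y_v)\;.
\]
Let $\zeta(x)$ denote the term with $b=s$. By~\eqref{eq:const} and~\eqref{eq:xieta}, every $x\in X_\emptyset$ satisfies
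\begin{equation}\label{eq:final}
|d(x,\mu_{T'})-c|\le2\theta s+|Z^{T'}_s(x)|+|\zeta(x)|\;.
\end{equation}

Given the cells of $T'$ other than the leaves, $\zeta(x)$ is an average of $2^{s-r}\ge2^h$ independent variables with mean zero and absolute value at most $1$. So $\EE\,\zeta(x)^2\le2^{-h}$ for every $x$. Two applications of Markov's inequality give
\[
\PP\big(\mu_T(\{x:|\zeta(x)|>\alpha\})>\alpha\big)\le2^{-h}\alpha^{-3}\le1/(h\alpha^2)\;.
\]
Except with probability $p_r$, we also have $|Z^{T'}_s|\le13\alpha$ on the whole support of $\mu_T$. As $2\theta s=2\alpha$, property~\ref{frac2} follows from~\eqref{eq:final}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:deg} and~\ref{thm:agg}]
Let $\alpha=\eps/60$. Take $h=\lceil2002\alpha^{-4}\rceil$ for the degree form, and $h=\lceil2002\alpha^{-3}\rceil$ for the aggregate form. Apply Proposition~\ref{prop:frac} to a graph on $n\ge1/\eps$ vertices, and put $K=\lceil|\cT|/\alpha\rceil$. Then $K^5\le\tow(O(h))$. If $n<K^5$, the partition into singletons is as required. So assume that $n\ge K^5$.

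Call a pair $(T,T')$ \emph{fine} if the conclusion of~\ref{frac2} holds for both $(T,T')$ and $(T',T)$. A random pair is not fine with probability at most $\alpha^2$ in the degree form, and at most $\alpha$ in the aggregate form. In the degree form, discard every $T$ for which the set of those $T'$ with $(T,T')$ not fine has $\pi$-measure greater than $\alpha$. The discarded elements have total measure at most $\alpha$. In the aggregate form, discard nothing.

List each remaining $T$ exactly $\lfloor\pi(T)K\rfloor$ times, obtaining a sequence $T^1,\ldots,T^\ell$ with $(1-2\alpha)K\le\ell\le K$. Write $\mu_i=\mu_{T^i}$ and $w=n/K$. For each fine pair $(T^i,T^j)$, fix a number $c_{ij}$ as in~\ref{frac2}, and let
\[
S_{ij}=\{x:|d(x,\mu_j)-c_{ij}|>16\alpha\}\;,\qquad\text{so that }\mu_i(S_{ij})\le\alpha\;.
\]

Independently for each vertex $x$, put $x$ into a set $V_i'$ with probability $w\mu_i(x)$, for $i\in[\ell]$, and leave it unplaced with the remaining probability. This is possible by~\ref{frac1}. By~\eqref{eq:McD}, for given $i$ and $S\subset V$, the inequality
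\begin{equation}\label{eq:sample}
\big||V_i'\cap S|-w\mu_i(S)\big|\le\alpha w
\end{equation}
is violated with probability at most $2\exp(-2\alpha^2n/K^2)\le2\exp(-2n^{1/5})$. So we can fix an outcome in which~\eqref{eq:sample} holds for all $i$, whenever $S$ is $V$, the neighbourhood of a vertex, or one of the sets $S_{ij}$.

The clusters of an equipartition of complexity $\ell$ have sizes between $(1-\alpha)w$ and $(1+3\alpha)w$. We trim those sets $V_i'$ that are too large, and fill up the others with the trimmed and unplaced vertices. This gives an equipartition $V_1,\ldots,V_\ell$ with $|V_i\triangle V_i'|\le4\alpha w$ for all $i$. By~\eqref{eq:sample},
\[
|d(x,V_j)-d(x,\mu_j)|\le9\alpha\quad\text{for all $x$ and $j$,}\qquad\text{and}\qquad|V_i\cap S_{ij}|\le6\alpha w\le7\alpha|V_i|\;.
\]

Suppose that $i\ne j$ and that $(T^i,T^j)$ is fine. All but at most $7\alpha|V_i|$ vertices $x\in V_i$ satisfy $|d(x,V_j)-c_{ij}|\le25\alpha$. Hence $|d(V_i,V_j)-c_{ij}|\le32\alpha$, and the same vertices satisfy $|d(x,V_j)-d(V_i,V_j)|\le57\alpha\le\eps$. By symmetry, $(V_i,V_j)$ is $\eps$-degular.

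In the degree form, for each $i$ the pair $(V_i,V_j)$ thus fails for at most $\alpha K+1\le\eps\ell$ indices $j$. In the aggregate form, at most $\alpha K^2+\ell\le\eps\ell^2$ pairs fail. In both cases $\ell\le K\le\tow(O(h))$, which is the required bound.
\end{proof}

\end{document}
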